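\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}

\newcommand\cC{{\mathscr C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cN{{\mathcal N}}
\newcommand\one{{\mathbf 1}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the generalized Tur\'an theorem for even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $ex(n,C_{2l},C_{2k})$ be the largest number of $2l$-cycles in an $n$-vertex graph with no $2k$-cycle. Gerbner, Gy\H ori, Methuku and Vizer proved, with explicit constants, that it is $\Theta(n^l)$ for distinct $k,l\ge 2$. We give a short proof, based on one inequality for the codegrees of a single vertex. It yields the following.
\begin{enumerate}
\item[(i)] The bound $ex(n,C_{2l},C_{2k})\le(1+o(1))\frac{(k-1)^l}{2l}n^l$ for all $k,l\ge2$, which is smaller than theirs by a factor of $2^{l-2}$.
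\item[(ii)] Their formula $ex(n,C_4,C_{2k})=(1+o(1))\frac{(k-1)(k-2)}{4}n^2$.
\item[(iii)] Their extension of the theorem to graphs of given even girth.
\end{enumerate}
The upper bounds use no outside result beyond basic linear algebra.
\end{abstract}

\noindent{\bf AMS Subj.\ Class.\ (2020)}: 05C35, 05C38

\section{Introduction}

How many edges can an $n$-vertex graph have if it avoids the cycle $C_{2k}$ of length $2k$? Bondy and Simonovits \cite{BS} proved the upper bound $O(n^{1+1/k})$, and Erd\H os and Gallai \cite{EG} proved a linear bound when all longer cycles are excluded too. This note is about counting even cycles, instead of edges, in $C_{2k}$-free graphs.

\subsection*{Notation and definitions}

In asymptotic statements $n\to\infty$ and all other parameters are fixed.
\begin{itemize}
\item $\cN(H,G)$ is the number of copies of $H$ in $G$, and $ex(n,H,\cF)$ is its maximum over $n$-vertex graphs $G$ containing no member of $\cF$. We omit the braces if $\cF$ has one member, and we put $\cC_k=\{C_3,\dots,C_k\}$.
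\item $d(v)$ is the degree of $v$, and $N_i(v)$ consists of the vertices whose distance from $v$ is $i$.
\item For vertex sets $S$ and $W$, \emph{not necessarily disjoint}, $e(S,W)$ is the number of ordered pairs $(a,w)\in S\times W$ such that $aw$ is an edge.
\item We write $x^+=\max\{x,0\}$ and $(x)_l=x(x-1)\cdots(x-l+1)$. The all-ones vector is $\one$.
\end{itemize}

\subsection{Generalized Tur\'an problems}

Alon and Shikhelman \cite{AS} began the general investigation of $ex(n,H,\cF)$; see \cite{GP} for a survey. For two even cycles the basic result is the following \cite[Theorems 10 and 11]{GGMV}.

\begin{thm}[Gerbner, Gy\H ori, Methuku, Vizer \cite{GGMV}]\label{main}
If $k,l\ge2$ are distinct, then $ex(n,C_{2l},C_{2k})=\Theta(n^l)$. Moreover,
\begin{enumerate}
\item[(i)] $ex(n,C_{2l},C_{2k})\le(1+o(1))\frac{2^{l-2}(k-1)^l}{2l}n^l$ if $l\ge3$ and $k\ge2$;
\item[(ii)] $ex(n,C_{2l},C_{2k})\ge(1+o(1))\frac{(k-1)_l}{2l}n^l$ if $k>l\ge2$;
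\item[(iii)] $ex(n,C_{2l},C_{2k})\ge(1+o(1))(n/l)^l$ if $l>k\ge3$;
\item[(iv)] $ex(n,C_4,C_{2k})=(1+o(1))\frac{(k-1)(k-2)}{4}n^2$ if $k\ge2$.
\end{enumerate}
\end{thm}

Most of the work in \cite{GGMV} goes into (iv). The $4$-cycles are split into fat and non-fat ones, and a balancing procedure assigns the fat ones to edges. An induction on cycle length bounds the load of each edge, and the Bondy--Simonovits theorem bounds the number of edges. Part (i) is then derived from (iv) together with a second estimate, which rests on the Erd\H os--Gallai theorem.

Gishboliner and Shapira \cite{GS} found the order of magnitude independently, with an unspecified factor depending on $l$. Recently Liu and Wu \cite{LW} showed that (ii) is asymptotically sharp, and Han and Chen \cite{HC} found the exact value for large $n$. These two results are stronger than Theorem \ref{main} when $k>l$, and do not cover $l>k$. Their proofs use both classical theorems above, a dyadic decomposition of the codegrees, and a weighted count in an auxiliary graph.

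\subsection{Forbidding a set of cycles}

The same authors extended their result to graphs without short cycles \cite[Theorem 14]{GGMV}.

\begin{thm}[Gerbner, Gy\H ori, Methuku, Vizer \cite{GGMV}]\label{girth}
If $k>l\ge2$, $m\ge2$ and $ml\ne2k$, then
$$ex(n,C_{ml},\cC_{2l-1}\cup\{C_{2k}\})=\Theta(n^m).$$
\end{thm}

\subsection*{Constructions}

The lower bounds come from known graphs. The first two below are those of \cite{GGMV}, and the third is classical. Isolated vertices are added when needed to reach $n$ vertices.
\begin{itemize}
\item The complete bipartite graph $K_{k-1,n-k+1}$, whose cycles have length at most $2k-2$.
\item For $m\ge3$ and $r\ge2$, the graph $T(m,r)$ obtained from $C_m$ by replacing each edge with $s=\lfloor\frac{n-m}{m(r-1)}\rfloor$ internally disjoint paths of length $r$. A cycle in it either consists of two parallel paths, or uses one path for each edge of $C_m$. So it has $s^m$ cycles of length $mr$, and its other cycles have length $2r$.
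\item For a prime $p$, the point--line incidence graph $I_p$ of the affine plane $\mathbb F_p^2$. It has $2p^2+p$ vertices, and it is $C_4$-free because two points lie on only one line.
\end{itemize}

\section{Our results}

\subsection{Forbidding one even cycle}

We prove Theorem \ref{main} with the following upper bounds, which hold for every $n$. They imply (i), without the factor $2^{l-2}$, and the upper bound in (iv).

\begin{thm}\label{upper}
Let $k,l\ge2$ and $t=k-1$. Then
\begin{align*}
ex(n,C_{2l},C_{2k})&\le\frac{tn}{2l}\left(\sqrt{tn}+t\right)^{2l-2}=(1+o(1))\frac{(k-1)^l}{2l}n^l,\\
ex(n,C_4,C_{2k})&\le\frac{(t-1)n}{4}\left(\sqrt{tn}+t\right)^2=(1+o(1))\frac{(k-1)(k-2)}{4}n^2.
\end{align*}
\end{thm}

The forbidden cycle is used only once. It shows that the codegrees of a vertex $v$ with the other vertices exceed $k-1$ by at most $(k-2)d(v)$ \emph{in total}. This inequality controls both the sum of the codegrees and the sum of their squares, with asymptotically sharp constants. Thus the separate analysis of $4$-cycles disappears, as do the Bondy--Simonovits and Erd\H os--Gallai theorems.

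The ingredients have the following sources. Lemma \ref{zigzag} is proved by Perles's zigzag argument for convex geometric graphs (see \cite{FJKMV}), which Stein and Trujillo-Negrete \cite{ST} adapted to digraphs; we only keep separate count of two vertex sets. Its case $S\subseteq W$, without the circular order, is a lemma of Nikiforov \cite{N}, who proved it differently and obtained the bounds \eqref{spectral} below from it. Liu and Wu \cite[Lemma 2.3]{LW} have a related bound on the sum of all codegrees of size at least $2k$, and they use traces to estimate an error term. What we add is the observation that the lemma, applied to the vertices of large codegree with $v$, gives the sharp second moment directly.

\subsection{Forbidding a set of cycles}

The same argument proves Theorem \ref{girth}, with an explicit constant.

\begin{thm}\label{uppergirth}
If $k>l\ge2$ and $m\ge2$, then
$$ex(n,C_{ml},\cC_{2l-1}\cup\{C_{2k}\})\le\frac{(k-l+1)^m}{ml}n^m.$$
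\end{thm}

\medskip
\textbf{Structure of the paper:} Section \ref{secmain} contains the whole proof of Theorems \ref{main} and \ref{upper}. Section \ref{secgirth} treats Theorems \ref{girth} and \ref{uppergirth}, and Section \ref{secend} discusses the limits of the method.

\section{Counting $C_{2l}$'s in a $C_{2k}$-free graph}\label{secmain}

\subsection{A basic lemma}

\begin{lemma}\label{zigzag}
Let $t\ge1$ be an integer, and let $S,W$ be vertex sets in a graph with
$$e(S,W)>t|W|+(t-1)|S|.$$
Then there is a path $a_0w_1a_1\dots w_ta_t$ with all $a_i\in S$ and all $w_i\in W$. Given any placement of the vertices on a circle, it can be chosen so that $w_1,\dots,w_t,a_t,\dots,a_0$ appear in clockwise order.
\end{lemma}

\begin{proof}
Represent each pair $(a,w)$ counted by $e(S,W)$ by the arc $[w,a]$ of the circle running clockwise from $w$ to $a$. We delete arcs in $2t-1$ rounds. In an odd round, each $w\in W$ deletes the shortest remaining arc that starts at $w$, if there is one. In an even round, each $a\in S$ deletes the shortest remaining arc that ends at $a$, if there is one. At most $t|W|+(t-1)|S|$ arcs are deleted, so some arc $[w_1,a_0]$ survives all rounds.

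An arc that survives round $j$ properly contains an arc deleted in round $j$, with the same start if $j$ is odd and the same end if $j$ is even. This smaller arc survived all earlier rounds. Going backwards through the rounds, we obtain arcs
$$[w_1,a_0]\supsetneq[w_1,a_1]\supsetneq[w_2,a_1]\supsetneq\dots\supsetneq[w_t,a_t].$$
As $w_t\ne a_t$, the vertices $w_1,\dots,w_t,a_t,\dots,a_0$ are distinct and in clockwise order. The edges represented by these arcs form the path.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Theorem \ref{upper}}

\begin{proof}[Proof of the lower bounds]
For $k>l\ge2$, the graph $K_{k-1,n-k+1}$ contains $\frac1{2l}(k-1)_l(n-k+1)_l$ copies of $C_{2l}$. This gives (ii) and the lower bound in (iv), which is trivial for $k=2$. For $l>k\ge3$, the graph $T(l,2)$ is $C_{2k}$-free and contains $\lfloor n/l-1\rfloor^l$ copies of $C_{2l}$, giving (iii).

For $l>k=2$, take $I_p$ with $\sqrt n/4\le p\le\sqrt n/2$, using Bertrand's postulate. For large $n$, a greedy choice gives at least $(p^2-\binom l2p)^l=\Omega(n^l)$ sequences of $l$ distinct points with no three collinear. Joining cyclically consecutive points by lines turns each sequence into a $C_{2l}$, and each cycle arises at most $2l$ times.
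\end{proof}

\begin{proof}[Proof of the upper bounds]
Let $G$ be a $C_{2k}$-free graph on $n$ vertices with adjacency matrix $A$, and let $t=k-1$. Let $f(v,w)$ be the $(v,w)$ entry of $A^2$, that is, the number of common neighbors of $v$ and $w$. In particular $f(v,v)=d(v)$.

\begin{claim}\label{excess}
Every vertex $v$ satisfies
$$\sum_{w\ne v}(f(v,w)-t)^+\le(t-1)d(v)\qquad\text{and}\qquad\sum_{w}(f(v,w)-t)^+\le t\,d(v).$$
\end{claim}

\begin{proof}
Let $S=N_1(v)$ and $W=\{w\ne v: f(v,w)>t\}$. A path as in Lemma \ref{zigzag} would avoid $v$, and would form a $C_{2k}$ with $v$. Hence
$$\sum_{w\in W}f(v,w)=e(S,W)\le t|W|+(t-1)d(v),$$
which is the first inequality. The term $w=v$ adds at most $d(v)$, giving the second.
\end{proof}

Let $\lambda$ be the largest absolute value of an eigenvalue of $A$, and put
$$D=\sum_{v,w}f(v,w)=\|A\one\|^2=\sum_vd(v)^2.$$
By Claim \ref{excess} we have $\sum_wf(v,w)\le tn+t\,d(v)$ for every $v$, that is, $A^2\one\le tn\one+tA\one$ in each coordinate. By the Perron--Frobenius theorem, $\lambda$ is an eigenvalue of $A$ with a nonnegative eigenvector. Taking the inner product with this vector gives $\lambda^2\le tn+t\lambda$. Therefore
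\begin{equation}\label{spectral}
\lambda\le\sqrt{tn}+t\qquad\text{and}\qquad D\le\lambda^2n\le\left(\sqrt{tn}+t\right)^2n.
\end{equation}

Since $0\le f(v,w)\le d(v)$, we have
\begin{equation}\label{square}
f(v,w)^2\le t\,f(v,w)+d(v)\,(f(v,w)-t)^+.
\end{equation}
Summing over all ordered pairs $(v,w)$ and using Claim \ref{excess}, we get $\tr A^4=\sum_{v,w}f(v,w)^2\le tD+tD$. Each $C_{2l}$ gives $4l$ closed walks of length $2l$, and $\tr A^j$ is the sum of the $j$th powers of the eigenvalues. So
\begin{equation}\label{trace}
4l\,\cN(C_{2l},G)\le\tr A^{2l}\le\lambda^{2l-4}\tr A^4\le2t\lambda^{2l-4}D.
\end{equation}
For $4$-cycles, subtract $f(v,w)$ from both sides of \eqref{square} and sum only over ordered pairs with $v\ne w$. By Claim \ref{excess} again,
\begin{equation}\label{four}
8\,\cN(C_4,G)=\sum_{v\ne w}f(v,w)(f(v,w)-1)\le(t-1)D+(t-1)D.
\end{equation}
Substituting \eqref{spectral} into \eqref{trace} and \eqref{four} proves Theorem \ref{upper}, and completes the proof of Theorem \ref{main}.
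\end{proof}

\section{Counting cycles in graphs with given even girth}\label{secgirth}

We repeat the argument with paths of length $l$ in place of common neighbors.

\begin{proof}[Proof of Theorems \ref{girth} and \ref{uppergirth}]
For the lower bound, take $T(m,l)$ if $m\ge3$. If $m=2$, join two vertices by $\lfloor\frac{n-2}{l-1}\rfloor$ internally disjoint paths of length $l$.

For the upper bound, let $G$ be a $(\cC_{2l-1}\cup\{C_{2k}\})$-free graph on $n$ vertices, and now put $t=k-l+1$. Let $f_l(v,w)$ be the number of paths of length $l$ from $v$ to $w$, and let $F$ be the symmetric matrix with these entries.

Two distinct paths with the same ends have total length at least $2l$, since their union contains a cycle. So every path of length at most $l$ is a shortest path, and shortest paths of length less than $l$ are unique. Fix a vertex $v$ and let $S=N_{l-1}(v)$. For $a\in S$, let $Q_a$ be the shortest path from $v$ to $a$, and color $a$ by the neighbor of $v$ on $Q_a$. By uniqueness, $Q_a$ and $Q_b$ meet only in $v$ if $a$ and $b$ have different colors.

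The number $f_l(v,w)$ is zero unless $w\in N_l(v)$, and then it counts the neighbors of $w$ in $S$. These neighbors have distinct colors, as two of color $u$ would give two paths of length $l-1$ from $u$ to $w$. In particular $f_l(v,w)\le d(v)$.

\begin{claim}\label{excess2}
We have $\sum_w(f_l(v,w)-t)^+\le(t-1)|N_{l-1}(v)|$.
\end{claim}

\begin{proof}
Otherwise Lemma \ref{zigzag} applies to $S$ and $W=\{w:f_l(v,w)>t\}\subseteq N_l(v)$. Place the color classes on the circle one after another, followed by the vertices outside $S$, and take the path $a_0w_1a_1\dots w_ta_t$ given by the lemma. Going clockwise from $w_1\notin S$, we meet each color class as a block, and we meet $a_t,\dots,a_1,a_0$ in this order. The neighbors $a_1$ and $a_0$ of $w_1$ have different colors, hence so do $a_t$ and $a_0$. Our path lies in $N_{l-1}(v)\cup N_l(v)$, so it meets $Q_{a_0}\cup Q_{a_t}$ only in its ends. The three paths form a cycle of length $2t+2(l-1)=2k$, a contradiction.
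\end{proof}

Each $Q_a$ extends to a path of length $l$ from $v$ in exactly $d(a)-1$ ways, and each such path arises once. So Claim \ref{excess2} gives
$$\sum_{a\in N_{l-1}(v)}d(a)=|N_{l-1}(v)|+\sum_wf_l(v,w)\le t|N_{l-1}(v)|+t|N_l(v)|\le tn.$$
Thus the row sums of $F$, and hence the absolute values of its eigenvalues, are at most $tn$. Summing the last display over $v$ also gives $\sum_ad(a)|N_{l-1}(a)|\le tn^2$, where $a$ runs over all vertices. Inequality \eqref{square} holds with $f_l$ in place of $f$, so by Claim \ref{excess2},
$$\tr F^2=\sum_{v,w}f_l(v,w)^2\le t\sum_{v,w}f_l(v,w)+(t-1)\sum_vd(v)|N_{l-1}(v)|\le2t^2n^2.$$
Finally, $\tr F^m$ counts the closed walks made of $m$ successive paths of length $l$, and each $C_{ml}$ gives $2ml$ of them. Hence
$$2ml\,\cN(C_{ml},G)\le\tr F^m\le(tn)^{m-2}\tr F^2\le2(tn)^m,$$
as required.
\end{proof}

\section{Concluding remarks and questions}\label{secend}

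\begin{itemize}
\item The first inequality of Claim \ref{excess} is best possible: it is an equality in $K_{2k-1}$.

\item Our bound on $\tr A^{2l}$ is asymptotically sharp, since $K_{k-1,n-k+1}$ has $2(k-1)^l(n-k+1)^l$ closed walks of length $2l$. For $l\ge3$ we did not discard the walks that repeat a vertex. This is why we obtain $(k-1)^l$, and do not recover the sharp factor $(k-1)_l$ of Liu and Wu \cite{LW} for $k>l\ge3$. Can those walks be discarded as simply as in \eqref{four}?

\item We do not know the asymptotic value of $ex(n,C_{2l},C_{2k})$ when $l>k\ge3$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AS} N. Alon, C. Shikhelman. Many $T$ copies in $H$-free graphs. \emph{J. Combin. Theory Ser. B} 121 (2016), 146--172.

\bibitem{BS} J. A. Bondy, M. Simonovits. Cycles of even length in graphs. \emph{J. Combin. Theory Ser. B} 16 (1974), 97--105.

\bibitem{EG} P. Erd\H os, T. Gallai. On maximal paths and circuits of graphs. \emph{Acta Math. Acad. Sci. Hungar.} 10 (1959), 337--356.

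\bibitem{FJKMV} Z. F\"uredi, T. Jiang, A. Kostochka, D. Mubayi, J. Verstra\"ete. Tight paths in convex geometric hypergraphs. arXiv:2002.09457 (2020).

\bibitem{GGMV} D. Gerbner, E. Gy\H ori, A. Methuku, M. Vizer. Generalized Tur\'an problems for even cycles. arXiv:1712.07079 (2017).

\bibitem{GP} D. Gerbner, C. Palmer. Survey of generalized Tur\'an problems---counting subgraphs. arXiv:2506.03418 (2025).

\bibitem{GS} L. Gishboliner, A. Shapira. A generalized Tur\'an problem and its applications. arXiv:1712.00831 (2017).

\bibitem{HC} Z. Han, Y. Chen. Counting shorter even cycles in graphs forbidding an even cycle. arXiv:2611.24238 (2026).

\bibitem{LW} Z. Liu, C. Wu. Generalized Tur\'an problems for shorter even cycles. arXiv:2609.37376 (2026).

\bibitem{N} V. Nikiforov. Degree powers in graphs with forbidden even cycle. arXiv:0903.5352 (2009).

\bibitem{ST} M. Stein, A. Trujillo-Negrete. Antidirected trees in dense digraphs. arXiv:2404.10750 (2024).

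\end{thebibliography}

\end{document}
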